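\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\LL{\mathcal L}
\def\TT{\mathcal T}
\def\Sc{\mathcal S}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{Exact position and shape of invasion fronts under nonlinear diffusion, heavy tails and Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider front-like solutions of $\partial_tu=\partial_{xx}(u^m)+f(u)$, where $m>0$ and $f$ is monostable with $f(s)\sim rs^\beta$ at zero. For every $m>0$, $\beta\geq1$ and every algebraic initial tail, critical cases included, we give an exact asymptotic equivalent of the position of the level sets. We then show that accelerating solutions converge uniformly to $\Theta(t-T(x))$, where $\Theta'=f(\Theta)$. Under mild regularity assumptions, and outside one strip of tail exponents, we compute the arrival time $T(x)$ up to $o(1)$. When fast diffusion drives the invasion and the tail is light, the result does not depend on the initial datum, not even through a shift. In the Fisher-KPP case this proves, in dimension one, the formal asymptotics of King and McCabe.
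\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the large time behavior of the solution of
\begin{equation}\label{eq}
\partial_tu=\partial_{xx}(u^m)+f(u),\quad t>0,\ x\in\R,
\end{equation}
starting from a front-like datum $u_0$. We allow fast ($0<m<1$), linear ($m=1$) and porous medium ($m>1$) diffusion. The nonlinearity is monostable and behaves like $rs^\beta$ at zero, and $u_0$ decays like $x^{-\alpha}$, or faster, at $+\infty$. Alfaro and Giletti \cite{AG1} proved that the invasion accelerates exactly when $\beta<\max(1+\frac1\alpha,2-m)$, and in \cite{AG1,AG2} they bounded the position of the level sets from both sides. Our aim is to replace these bounds by exact asymptotics, and to identify the shape of the front.

\medskip
\noindent{\bf KPP nonlinearities.} For $m=\beta=1$, acceleration by heavy tails was discovered by Hamel and Roques \cite{HR}. Henderson \cite{Hen} found the exact leading term when $f(s)/s$ is decreasing. For $m\ne1$, the level sets are placed in \cite{AG1} between $e^{(r-\ep)\Gamma t}$ and $e^{(\overline r+\ep)\Gamma t}$, where $\overline r=\sup f(s)/s$ and $\Gamma=\max(\frac{1-m}2,\frac1\alpha)$. For $m<1$, $f(s)=s(1-s)$ and light tails, Audrito and V\'azquez \cite{AV} located them up to a bounded factor, in any dimension. The value of this factor and the profile had been predicted by King and McCabe \cite{KM} through formal matching. We obtain the factor and the profile for all $m>0$, assuming only that $f$ is $C^1$ and monostable with $f'(0)>0$.

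\medskip
\noindent{\bf Allee effect.} When $\beta>1$ and the tail is heavy enough, the level sets move like $t^{1/(\alpha(\beta-1))}$, see \cite{Alf} for $m=1$ and \cite{AG1} for $m\neq1$. For lighter tails and $\beta<2-m$, the order $t^{(\beta-m)/(2(\beta-1))}$ was obtained in \cite{AG2}, by means of a self-similar solution of $\partial_tw=\partial_{xx}(w^m)+rw^\beta$ which blows up along a curve. The upper bounds in these works involve $\overline r=\sup_{(0,1)}f(s)/s^\beta$, so they can match the lower bounds only when $\overline r=r$. Moreover, for $\frac2{\beta-m}\leq\alpha<\frac2{1-m}$ the two bounds of \cite{AG2} come from different profiles. We close both gaps. We then go beyond the leading term and, for most tails, locate the front with an error which is small compared with its width.

\medskip
\noindent{\bf Shape of the front.} For $m=\beta=1$, accelerating solutions are known to become flat \cite{HR,Hen}. Garnier, Hamel and Roques \cite{GHR} proved a stretching property for a large class of accelerating equations, and conjectured that acceleration should lead to flattening. We prove flattening for \eqref{eq} in the whole acceleration regime. No condition on the tail is needed when $\beta<2-m$; otherwise we ask that the tail does not oscillate too much.

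\begin{rem}[Origin of the tools]
The self-similar ansatz comes from \cite{KM,AG2}, and the critical profile below is the one constructed in \cite{AG2}. We need the whole family of profiles and its exact asymptotics, so we give an independent construction. Barriers of the form $w\pm Mw^{1+\delta}$ follow \cite{HR,Alf,AG1}, and summable time shifts go back to \cite{FM}. The two-point maximum principle of Section \ref{s:flat} is in the spirit of \cite{AC}. The lower bound in Lemma \ref{lem:tail} $(i)$ goes back to \cite{HP}.
\end{rem}

\section{Assumptions and main results}\label{s:results}

The next two assumptions are in force in the whole paper.

\begin{assumption}[Initial condition]
The function $u_0:\R\to[0,1]$ is uniformly continuous, $\liminf_{x\to-\infty}u_0(x)>0$ and $\lim_{x\to+\infty}u_0(x)=0$.
\end{assumption}

\begin{assumption}[Monostable nonlinearity]
We have $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, and $f(s)\sim rs^\beta$ as $s\to0$ for some $r>0$, $\beta\geq1$.
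\end{assumption}

The critical decay exponent is
$$
\alpha_c:=\frac2{\beta-m}\ \text{ if }\beta<2-m,\qquad \alpha_c:=\frac1{\beta-1}\in(0,+\infty]\ \text{ if }\beta\geq2-m.
$$
Thus $\alpha<\alpha_c$ if and only if $\alpha(\beta-1)<1$ and $\alpha(\beta-m)<2$. We distinguish two kinds of tails as $x\to+\infty$.
\begin{itemize}
\item[(H)] $u_0>0$ on $\R$, and $u_0(x)\sim Cx^{-\alpha}$ with $C>0$, $0<\alpha<\alpha_c$.
\item[(L)] $\alpha_c<+\infty$ and $x^{\alpha_c}u_0(x)\to\ell\in[0,+\infty)$. If $\ell>0$ we also ask that $u_0>0$ on $\R$.
\end{itemize}
Every positive datum with an algebraic tail satisfies (H) or (L). Data which vanish for large $x$ satisfy (L) as soon as $\alpha_c<+\infty$. We write
$$
E_\lambda(t):=\{x:u(t,x)=\lambda\},\qquad T(x):=\inf\{t\geq0:u(t,x)\geq\tfrac12\}
$$
for the level sets and the arrival time, and we set
$$
H(s):=\int_{1/2}^s\frac{d\varsigma}{f(\varsigma)},\qquad\Theta:=H^{-1}:\R\to(0,1),\qquad g(s):=ms^{m-1}f(s),\qquad\gamma:=m+\beta-1.
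$$
Note that $\Theta'=f(\Theta)$ and $g(s)\sim mrs^\gamma$. When $\gamma\geq1$, equation \eqref{eq} has traveling waves, with a minimal speed $c^*>0$ (see subsection \ref{ss:tw}). When $m<1$ we let $\kappa:=\frac{2m(1+m)}{1-m}$. When $\beta>1$ we let $k:=\frac1{\beta-1}$ and $\sigma:=\frac{\beta-m}{2(\beta-1)}$.

One of our constants is defined by an ordinary differential equation.

\begin{prop}[Self-similar profiles]\label{prop:self}
Let $1<\beta<2-m$. For each $\ell\geq0$ there is a unique $z_\ell>0$ such that
\begin{equation}\label{ode}
(\varphi^m)''+\sigma z\varphi'+k\varphi+r\varphi^\beta=0
\end{equation}
has a positive decreasing solution on $(z_\ell,+\infty)$, with $\varphi^m$ convex,
$$
\varphi\to+\infty\ \text{ and }\ -\sigma z\varphi'\sim r\varphi^\beta\ \text{ as }z\to z_\ell,\qquad z^{\alpha_c}\varphi\to\ell\ \text{ as }z\to+\infty.
$$
The number $z_\ell$ is increasing in $\ell$ and continuous in $(\ell,r)$. We write $z_*$ for its value at $\ell=0$.
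\end{prop}

Our first theorem covers the whole range of parameters.

\begin{theo}[Exact position of the level sets]\label{th:position}
Assume {\rm(H)} or {\rm(L)}. For all $\lambda,\ep\in(0,1)$ and all large $t$,
$$
\emptyset\neq E_\lambda(t)\subset\big((1-\ep)X(t),(1+\ep)X(t)\big),
$$
where $X(t)$ is as follows.
\begin{itemize}
\item[$(i)$] If $\beta=1$, then $X(t)=\big(A/\Theta(H(\lambda)-t)\big)^{1/\alpha}$. Here $A=C$ under {\rm(H)}, whereas under {\rm(L)}
$$
\alpha=\frac2{1-m},\qquad A=\Big(\ell^{1-m}+\frac\kappa{(1-m)r}\Big)^{\frac1{1-m}}.
$$
\item[$(ii)$] If $\beta>1$ and {\rm(H)} holds, then $X(t)=\big(r(\beta-1)C^{\beta-1}t\big)^{\frac1{\alpha(\beta-1)}}$.
\item[$(iii)$] If $1<\beta<2-m$ and {\rm(L)} holds, then $X(t)=z_\ell\,t^\sigma$.
\item[$(iv)$] If $\beta>1$, $\beta\geq2-m$ and {\rm(L)} holds, then $X(t)=\max(c^*,c_\ell)\,t$. With $L:=(\beta-1)\ell^{\beta-1}$, we have $c_\ell=rL$ if $\beta>2-m$. If $\beta=2-m$, then $c_\ell=rL+m/L$ when $rL^2>m$, and $c_\ell=0$ otherwise.
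\end{itemize}
\end{theo}

In $(ii)$ and $(iii)$ the nonlinearity enters only through $r$ and $\beta$, however large $f$ may be away from zero. If $x^\alpha u_0(x)$ and $f(s)/s^\beta$ merely stay between positive constants, as in \cite{AG1,AG2}, the comparison principle gives two-sided bounds in terms of their lower and upper limits. Statement $(iv)$ is included to complete the picture. Its proof is classical in nature, and special cases are known, see e.g. \cite{KSM,AV0}.

We turn to the shape of the front.

\begin{theo}[Convergence to the kinetic profile]\label{th:shape}
Assume either that $\beta<2-m$, or that {\rm(H)} holds together with
\begin{equation}\label{osc}
\lim_{x\to+\infty}\ \sup_{|h|\leq1}|H(u_0(x+h))-H(u_0(x))|=0.
\end{equation}
Then $\sup_{x\in\R}|u(t,x)-\Theta(t-T(x))|\to0$ as $t\to+\infty$.
\end{theo}

Under (H), condition \eqref{osc} holds if $u_0'=o(u_0^\beta)$, or if $u_0=Cx^{-\alpha}+o(x^{-\alpha\beta})$. In particular it is automatic when $\beta=1$. By Theorem \ref{th:shape}, knowing $T(x)$ up to $o(1)$ as $x\to+\infty$ amounts to knowing $u$ up to a uniformly small error. This is the object of the next three results.

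\begin{theo}[Arrival time, Fisher-KPP case]\label{th:kpp}
Let $\beta=1$ and assume {\rm(H)} or {\rm(L)}. With $A$ and $\alpha$ as in Theorem \ref{th:position} $(i)$, we have $T(x)=-H(Ax^{-\alpha})+o(1)$.
\end{theo}

For instance, let $m<1$, $f(s)=s(1-s)$ and $u_0=o(x^{-2/(1-m)})$. Then, uniformly in $x\geq0$,
$$
u(t,x)=\frac{Ae^t}{Ae^t+x^{2/(1-m)}}+o(1),\qquad A^{1-m}=\frac{2m(1+m)}{(1-m)^2},
$$
which is the formula predicted in \cite{KM}.

\begin{theo}[Arrival time, Allee effect and light tails]\label{th:light}
Let $1<\beta<2-m$, and assume that $f(s)=rs^\beta+O(s^{\beta+\delta})$ for some $\delta>\beta-1$. Set
$$
\tau_f:=\frac{2^{\beta-1}}{r(\beta-1)}-\int_0^{1/2}\Big(\frac1{f(s)}-\frac1{rs^\beta}\Big)ds.
$$
\begin{itemize}
\item[$(i)$] If $x^{\frac2{1-m}}u_0(x)\to C\in[0,+\infty)$, then $T(x)=(x/z_*)^{1/\sigma}-\tau_f-C^{1-m}/\kappa+o(1)$.
\item[$(ii)$] If $u_0=\ell x^{-\alpha_c}+o(x^{-\alpha_c\beta})$ with $\ell>0$, then $T(x)=(x/z_\ell)^{1/\sigma}-\tau_f+o(1)$.
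\end{itemize}
\end{theo}

The assumption on $f$ holds for $rs^\beta(1-s)$, since $\beta<2$. By $(i)$, all solutions with $u_0=o(x^{-2/(1-m)})$ converge uniformly to one and the same accelerating front, and this condition on the tail cannot be weakened to $O(x^{-2/(1-m)})$. When $\beta=\frac{3-m}2$, one checks that the critical profile is $\varphi=(\sqrt\kappa/(z-z_*))^{2/(1-m)}$, with $z_*=\frac13(1-m)r\sqrt\kappa$.

For heavy tails, $T$ is given by finitely many quadratures. For large $x$ and $Cx^{-\alpha}\leq s\leq\frac12$, define $Y_0:=1$ and
\begin{equation}\label{iteration}
\TT_n(s,x):=\int_{Cx^{-\alpha}}^s\frac{Y_n(\varsigma,x)}{f(\varsigma)}d\varsigma,\qquad P_n:=\frac{g\,\partial_x\TT_n}{Y_n},\qquad Y_{n+1}:=1+\partial_s\TT_n\,\partial_xP_n-\partial_x\TT_n\,\partial_sP_n.
\end{equation}
We also set $\nu:=2-\alpha\max(2\beta-2,\beta-m)$, which is positive under (H).

\begin{theo}[Arrival time, Allee effect and heavy tails]\label{th:heavy}
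Let $\beta>1$ and assume {\rm(H)}, with $u_0=Cx^{-\alpha}+o(x^{-\alpha\beta})$. Assume that $f$ is smooth in $(0,1)$, with $f^{(j)}(s)=O(s^{\beta-j})$ as $s\to0$ for every $j$. Then
$$
T(x)=\TT_n(\tfrac12,x)+o(1)\quad\text{ as soon as }(n+1)\nu>\alpha(\beta-1).
$$
In particular $T(x)=-H(Cx^{-\alpha})+o(1)$ if $m\geq1$ or $\alpha(2\beta-1-m)<2$. In the remaining case,
$$
T(x)+H(Cx^{-\alpha})\sim-\frac{m\alpha C^{1+m-2\beta}}{r^2}\Big(\frac{1-\alpha(\beta-1)}{\beta-m}+\frac{\alpha\gamma}{1-m}\Big)x^{\alpha(2\beta-1-m)-2}.
$$
\end{theo}

Hence, for $m<1$, the hyperbola $\alpha(2\beta-1-m)=2$ is the exact threshold for $u$ to be uniformly close to the solution of $\partial_tw=f(w)$ with the same datum.

\begin{rem}[What is not covered]
In the strip $1<\beta<2-m$, $\frac2{\beta-m}<\alpha<\frac2{1-m}$, Theorems \ref{th:position} and \ref{th:shape} give the leading term and the profile, but we do not compute the lower order terms of $T$. For all other accelerating triples $(m,\alpha,\beta)$ we do.
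\end{rem}

Section \ref{s:prelim} contains preliminaries and the proof of Theorem \ref{th:position} $(iv)$. Theorem \ref{th:shape} is proved in Section \ref{s:flat}, and Proposition \ref{prop:self} in Section \ref{s:self}. In Section \ref{s:position} we prove Theorem \ref{th:position} $(ii)$ and $(iii)$. Section \ref{s:arrival} is devoted to Theorems \ref{th:kpp}, \ref{th:light} and \ref{th:heavy}, and to Theorem \ref{th:position} $(i)$.

\section{Preliminaries and finite speeds of propagation}\label{s:prelim}

We write $\LL v:=\partial_tv-\partial_{xx}(v^m)-f(v)$, and $B$ denotes positive constants which may change from line to line. We use the following standard facts, see \cite{HP,Vaz}. Bounded continuous nonnegative sub and supersolutions, in the sense of distributions, satisfy the comparison principle on strips and half-strips. If $m<1$ or $u_0>0$, then $u$ is positive and classical for $t>0$. Our barriers $v$ are piecewise smooth, and the corners of $v^m$ are convex for subsolutions and concave for supersolutions.

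We also use the following facts from \cite[Section 3 and subsection 5.1]{AG1}. Their proofs rely on comparison with explicit barriers, and do not need $u_0>0$. There is $c_0>0$ such that
\begin{equation}\label{basic}
\lim_{t\to+\infty}\inf_{x\leq c_0t}u(t,x)=1,\qquad\lim_{x\to+\infty}u(t,x)=0\ \text{ locally uniformly in }t\geq0.
\end{equation}
If $s_1<\liminf_{-\infty}u_0$, then $u\geq s_1$ on $[0,+\infty)\times(-\infty,x_1]$ for some $x_1$. Last, for $\eta,\lambda\in(0,1)$ there is $\tau>0$ such that, for all $t\geq0$ and $X\in\R$,
\begin{equation}\label{lift}
u(t,\cdot)\geq\eta\ \text{ on }(-\infty,X]\quad\Longrightarrow\quad u(t+\tau,\cdot)>\lambda\ \text{ on }(-\infty,X].
\end{equation}

\subsection{Traveling barriers}\label{ss:tw}

A decreasing function $U(x-ct)$ solves \eqref{eq} if and only if $P:=-(U^m)'$, seen as a function of $s=U$, solves
\begin{equation}\label{P}
P'=c-\frac{g}{P}.
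\end{equation}
This equation can be solved backward from any point $(s_1,p_1)\neq(1,0)$ with $0<s_1\leq1$ and $p_1\geq0$ (write it for $P^2$). The solution is continuous on $[0,s_1]$, positive on $(0,s_1)$, and bounded by $\max(p_1,\|g\|_\infty/c)$. When $\gamma\geq1$ it is known \cite{Eng,GK} that there is $c^*>0$ such that \eqref{P} has a solution which is positive on $(0,1)$ and vanishes at $0$ and $1$ if and only if $c\geq c^*$. Moreover $c^*\geq2\sqrt{mr}$ if $\gamma=1$. We set
$$
\Lambda(\mu):=\frac{mr}\mu,\ \ \overline\mu:=+\infty\ \text{ if }\gamma>1,\qquad\Lambda(\mu):=\mu+\frac{mr}\mu,\ \ \overline\mu:=\sqrt{mr}\ \text{ if }\gamma=1,
$$
so that $\Lambda$ is convex, and decreasing on $(0,\overline\mu)$.

\begin{lem}[Phase plane]\label{lem:phase}
Let $c>0$.
\begin{itemize}
\item[$(i)$] If $\gamma<1$, every positive solution of \eqref{P} has $P(0)>0$.
\item[$(ii)$] If $\gamma\geq1$, $0<\mu<\overline\mu$ and $c<\Lambda(\mu)$, every positive solution has $P\geq\mu s^\gamma$ near $0$.
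\item[$(iii)$] If $\gamma\geq1$ and $c<c^*$, then for some $s_1<1$ the solution with $P(s_1)=0$ has $P(0)>0$.
\item[$(iv)$] If $\gamma\geq1$, $0<\mu<\overline\mu$ and $c>\max(c^*,\Lambda(\mu))$, there is a solution which is positive on $(0,1]$ and has $P\leq\mu s^\gamma$ near $0$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ If $P(0)=0$ then $P\leq cs$, hence $P'\to-\infty$ as $s\to0$, which is absurd.

$(ii)$ The function $w:=P/s^\gamma$ solves
\begin{equation}\label{w}
s^\gamma w'=c-\frac{mr+o(1)}w-\gamma s^{\gamma-1}w\quad\text{ as }s\to0.
\end{equation}
For small $s$ and $w\leq\mu$, the right-hand side is below a negative constant. Since $s^{-\gamma}$ is not integrable, $w$ passes above $\mu$ as $s$ decreases, and cannot come back.

$(iii)$ Otherwise all these solutions satisfy $P\leq cs$ and $P^2\leq2\int_s^1g$. Letting $s_1\to1$ gives a traveling wave of speed $c<c^*$.

$(iv)$ Let $P_*\leq c^*s$ be the wave of speed $c^*$, and let $P$ solve \eqref{P} with $P(\frac12)=P_*(\frac12)$. We have $(P-P_*)'=c-c^*+\frac g{PP_*}(P-P_*)$. Hence $P(1)>0$, and $P<P_*$ on $(0,\frac12)$. By \eqref{w}, $w'>0$ when $w=\mu$ and $s$ is small. So, if the claim fails, then $P>\mu s^\gamma$ near $0$.

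If $\gamma>1$, this gives $\liminf_{s\to0}P'>0$, then $g/P\to0$ and $P'\to c$, contradicting $P\leq c^*s$. If $\gamma=1$, let $\mu_1:=\liminf P/s$ and $\mu_2:=\limsup P_*/s$, so that $\mu\leq\mu_1\leq\mu_2\leq c^*$. Integrating \eqref{P} gives $\Lambda(\mu_1)\geq c$ and $\Lambda(\mu_2)\leq c^*<c$. As $\Lambda(\mu)<c$, this contradicts the convexity of $\Lambda$.
\end{proof}

A solution with $P(s_1)=0$, $s_1<1$, yields a subsolution $U(x-ct)$, once $U$ is extended by $s_1$ on the left and, if it vanishes, by $0$ on the right. It does vanish when $P(0)>0$. A solution with $P(1)>0$ yields a supersolution, once $U$ is extended by $1$ on the left. The inequality $P\geq\mu s^\gamma$ means $-U'\geq\frac\mu mU^\beta$, and likewise for the reverse one.

Suppose that $\beta<2-m$ or that (H) holds, and take any $c>0$ and $s_1<\liminf_{-\infty}u_0$. By Lemma \ref{lem:phase} $(i)$, or $(ii)$ with $\mu$ small, a translate of $U$ lies below $u_0$. With \eqref{lift} we recover the acceleration result of \cite{AG1}:
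\begin{equation}\label{acc}
\lim_{t\to+\infty}\inf_{x\leq ct}u(t,x)=1\quad\text{ for all }c>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:position} $(iv)$]
Let $\mu_\ell:=m/L\in(0,+\infty]$. Then $c_\ell=\Lambda(\mu_\ell)$ if $\mu_\ell<\overline\mu$, and $c_\ell=0$ otherwise.

If $c>\max(c^*,c_\ell)$, choose $\mu<\min(\mu_\ell,\overline\mu)$ with $\Lambda(\mu)<c$. Lemma \ref{lem:phase} $(iv)$ gives a supersolution with $\liminf_{+\infty}x^kU(x)>\ell$, a translate of which lies above $u_0$.

If $c<c_\ell$, choose $\mu\in(\mu_\ell,\overline\mu)$ with $c<\Lambda(\mu)$, and $s_1$ small. Lemma \ref{lem:phase} $(ii)$ gives a subsolution with $\limsup_{+\infty}x^kU(x)<\ell$, a translate of which lies below $u_0$. If $c<c^*$, a translate of the subsolution given by $(iii)$ lies below $u(t_1,\cdot)$ for large $t_1$, by \eqref{basic}. We conclude by comparison and \eqref{lift}.
\end{proof}

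\subsection{The tail at finite times}

\begin{lem}[Tails]\label{lem:tail}
Let $w$ be a bounded continuous solution of $\partial_tw=\partial_{xx}(w^m)+F(w)$ on $[0,t_1]\times[x_1,+\infty)$, where $F(s)=f(s)$ or $F(s)=rs^\beta$. Assume that $w>0$ for $t>0$, and that $w\to0$ as $x\to+\infty$ uniformly in $t$. The following holds as $x\to+\infty$, for each $t\leq t_1$.
\begin{itemize}
\item[$(i)$] If $m<1$ and $x^2w^{1-m}(0,x)\to b_0\geq0$, then $x^2w^{1-m}(t,x)\to b(t)$, where $b'=\kappa+(1-m)F'(0)b$ and $b(0)=b_0$.
\item[$(ii)$] If $\beta=1$ and $w(0,x)\sim Cx^{-\alpha}$ with $C>0$, $\alpha<\alpha_c$, then $w(t,x)\sim Ce^{rt}x^{-\alpha}$.
\item[$(iii)$] Let $0<\alpha(\beta-1)<1$, $\alpha(\beta-m)\leq2$ and $C>0$. If $w(0,x)=Cx^{-\alpha}+o(x^{-\alpha\beta})$, then $w(t,x)=Cx^{-\alpha}+(Jt+o(1))x^{-\alpha\beta}$. Here $J=rC^\beta$ if $\alpha(\beta-m)<2$, and $J=rC^\beta+\alpha m(\alpha m+1)C^m$ otherwise.
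\end{itemize}
\end{lem}

\begin{proof}
For small $\ep>0$, define $V^\pm(t,x)$ in the three cases as
$$
\big(b^\pm(t)x^{-2}\big)^{\frac1{1-m}},\qquad(C\pm\ep)e^{(r\pm\ep)t}x^{-\alpha},\qquad Cx^{-\alpha}+\big((J\pm\ep)t\pm\ep\big)x^{-\alpha\beta},
$$
where $(b^\pm)'=\kappa+(1-m)(F'(0)\pm\ep)b^\pm$ and $b^\pm(0)=b_0\pm\ep$. By direct computation there is $R$ such that, on $[0,t_1]\times[R,+\infty)$, these functions are decreasing in $x$, $V^+$ is a supersolution and $V^-$ is a subsolution.

Choose $x_2\geq R$ so large that $V^-(0,\cdot)\leq w(0,\cdot)\leq V^+(0,\cdot)$ on $[x_2,+\infty)$ and $w(\cdot,x_2)\leq V^+(\cdot,R)$. Then choose $X\geq0$ so large that $V^-(\cdot,x_2+X)\leq w(\cdot,x_2)$. By comparison,
$$
V^-(t,x+X)\leq w(t,x)\leq V^+(t,x-x_2+R)\quad\text{ for }x\geq x_2.
$$
The shifts do not affect the asymptotics (in $(iii)$ because $\alpha+1>\alpha\beta$), and we let $\ep\to0$. If $b_0=0$, the lower bound is obtained in the same way on $[\ep,t_1]$, with $b^-(\ep)=0$.
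\end{proof}

\section{Flattening of accelerating solutions}\label{s:flat}

Here we prove Theorem \ref{th:shape}. The idea is that the solution is eventually flatter than a traveling profile of any given speed, and that fast profiles are nearly flat.

\medskip
\noindent{\bf Phase functions.} Fix $c>0$ and let $P$ solve \eqref{P} with $P(1)=\|g\|_\infty/c$. Set
$$
K(s):=-\int_s^1\frac{m\varsigma^{m-1}}{P(\varsigma)}d\varsigma\leq0,\qquad\text{ so that }\quad K'(s)\geq\frac c{\|g\|_\infty}ms^{m-1}.
$$
The function $v:=K(u)$ solves $\partial_tv=mu^{m-1}\partial_{xx}v+P'(u)((\partial_xv)^2-1)+c$. Hence each of the two functions $\zeta:=x\pm(v-ct)$ solves
\begin{equation}\label{zeta}
\partial_t\zeta=mu^{m-1}\partial_{xx}\zeta\pm P'(u)(\partial_x\zeta-2)\partial_x\zeta.
\end{equation}
We claim that
\begin{itemize}
\item[(a)] $v$ is continuous up to $t=0$, and $v=o(|x|)$ as $|x|\to\infty$, locally uniformly in $t\geq0$;
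\item[(b)] there is $x_1$ such that $|v(0,x)-v(0,y)|\leq1+y-x$ for $x_1\leq x\leq y$.
\end{itemize}
If $\beta<2-m$, Lemma \ref{lem:phase} $(i)$ shows that $K$ is continuous on $[0,1]$, and both claims are clear. Otherwise Lemma \ref{lem:phase} $(ii)$ gives $K'\leq B/f$ on $(0,\frac12]$, so (b) follows from \eqref{osc}. Moreover, on bounded time intervals, $u$ is bounded away from $0$ for $x\leq1$. For $x\geq1$ it lies above the stationary subsolution $\ep x^{-\alpha}$ if $\ep$ is small. Since $H(\ep x^{-\alpha})=o(x)$, (a) follows.

\medskip
\noindent{\bf A two-point maximum principle.} Let $X_0:=\sup_{x\leq x_1}\zeta(0,x)$ and $X_1>X_0+1$. Take $\chi\in C^1(\R)$ with $0\leq\chi'\leq1$, such that $\chi'=1$ on $[X_0+1,X_1]$ and $\chi'=0$ outside $[X_0,X_1+1]$. For $\ep,t_1>0$ consider
$$
\Psi(t,x,y):=\chi(\zeta(t,x))-\chi(\zeta(t,y))-\ep t,\qquad0\leq t\leq t_1,\quad x\leq y.
$$
By (b) and the choice of $X_0$, we have $\Psi\leq1$ at $t=0$. Where $\Psi>0$, we have $\zeta(t,x)>X_0$ and $\zeta(t,y)<X_1+1$. By (a), this confines $x\leq y$ to a compact set.

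Suppose that $\sup\Psi>1$. The supremum is then attained at a point with $t>0$ and $x<y$, where $\partial_t\Psi\geq0$. Either $\chi'(\zeta(t,x))=0$, or $x$ is a local maximum of $\zeta(t,\cdot)$. In both cases \eqref{zeta} gives $\partial_t[\chi(\zeta)](t,x)\leq0$. Similarly $\partial_t[\chi(\zeta)](t,y)\geq0$. Thus $\partial_t\Psi\leq-\ep$, a contradiction. Letting $\ep\to0$ and $X_1\to+\infty$, we obtain
\begin{equation}\label{twopoint}
\zeta(t,x)\leq\max(\zeta(t,y),X_0+1)+1\quad\text{ for all }t\geq0,\ x\leq y.
\end{equation}

Let $R>0$, $\eta\in(0,1)$ and $2ct\leq x\leq y\leq x+R$, with $t$ large. With the sign $-$ we have $\zeta(t,x)>X_0+2$. The same holds with the sign $+$ if $u(t,x)\geq\eta$. In these cases \eqref{twopoint} reads $\pm(v(t,x)-v(t,y))\leq R+1$. By the lower bound on $K'$,
$$
|u^m(t,x)-u^m(t,y)|\leq\max\big(\eta^m,(R+1)\|g\|_\infty/c\big).
$$
The region $x\leq2ct$ is covered by \eqref{acc}. Since $c$ and $\eta$ are arbitrary,
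\begin{equation}\label{flat}
\lim_{t\to+\infty}\ \sup_{|x-y|\leq R}|u(t,x)-u(t,y)|=0\quad\text{ for all }R>0.
\end{equation}

\medskip
\noindent{\bf Conclusion.} Let $\overline u:=u*\psi$, where $\psi\geq0$ is a smooth function of $x$ with compact support and unit mass. Then $\partial_t\overline u=u^m*\psi''+f(u)*\psi$. By \eqref{flat}, both $\overline u-u$ and $\partial_t\overline u-f(\overline u)$ tend to $0$ uniformly in $x$. Given small $\eta,\ep>0$, there is thus $t_1$ such that
$$
|\partial_tH(\overline u)-1|\leq\ep\quad\text{ whenever }t\geq t_1\text{ and }\eta\leq\overline u\leq1-\eta.
$$
For large $x$ we have $\overline u(\cdot,x)<\eta$ on $[0,t_1]$, by \eqref{basic}. Hence $\overline u(\cdot,x)$ crosses $[\eta,1-\eta]$ exactly once. Also $T(x)\to+\infty$ and $\overline u(T(x),x)\to\frac12$ as $x\to+\infty$. If $\ep$ is small enough in terms of $\eta$, it follows that $|\overline u(t,x)-\Theta(t-T(x))|\leq2\eta$ for all $t$ and all large $x$. On the remaining half-line $T$ is bounded and $u\to1$ uniformly. Theorem \ref{th:shape} is proved.\qed

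\section{The family of self-similar solutions}\label{s:self}

In this section $1<\beta<2-m$, so that $\gamma<1$, $\sigma>1$, and $a:=\alpha_c=k/\sigma$ satisfies $1<a<\frac2{1-m}$. Equation \eqref{ode} expresses that
\begin{equation}\label{W}
W(t,x):=t^{-k}\varphi(x/t^\sigma)\quad\text{ solves }\quad\partial_tW=\partial_{xx}(W^m)+rW^\beta.
\end{equation}
We use $s=\varphi$ as the variable. Let $Z(s)$ be the inverse of $\varphi$, and
$$
e(s):=ks+rs^\beta,\qquad h(s):=ms^{m-1}e(s),\qquad P(s):=-(\varphi^m)'(Z(s)),\qquad y:=\frac{\sigma ZP}h.
$$
Then \eqref{ode} reads $(\varphi^m)''=(y-1)e$, or $P'=\sigma Z(1-1/y)$. It is equivalent to
\begin{equation}\label{system}
\frac{Z'}Z=-\frac\sigma{ey},\qquad y'=\frac{\sigma^2Z^2}h\Big(1-\frac1y\Big)-\frac\sigma e-\frac{h'}hy.
\end{equation}
We call a solution of \eqref{system} on $(0,+\infty)$ {\it slow} if $y>1$ and $(Z,y)\to(p,1)$ as $s\to+\infty$, for some $p>0$. The number $p$ is the blow-up point of $\varphi$.

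\begin{lem}[Existence and ordering]\label{lem:slow}
For each $p>0$ there is exactly one slow solution. It depends continuously on $p$, locally uniformly in $s$. If $p_1<p_2$, then $y_2<y_1$ and $Z_2/Z_1>p_2/p_1$.
\end{lem}

\begin{proof}
We have $\sigma/e<1/s$ and $0<h'/h<1/s$. Hence $y'<0$ when $y=1$ and, for $0<\ep\leq1$,
\begin{equation}\label{barrier}
y'>0\quad\text{ when }y=1+\ep\text{ and }\ep\sigma^2Z^2s>6h(s).
\end{equation}
Solve \eqref{system} backward from $(Z,y)(n)=(p,1)$. On $(0,n)$ we get
$$
y>1,\qquad y'\geq-2y/s,\qquad p\leq Z\leq p\exp\int_s^{+\infty}\frac\sigma e,
$$
and the integral is finite. Since $h(s)/s\to0$ at infinity, \eqref{barrier} gives $y\leq1+\ep$ on $[S_\ep,n]$, where $S_\ep$ is independent of $n$ and locally uniform in $p$. Letting $n\to+\infty$ along a subsequence yields a slow solution. Every slow solution obeys the same bounds, so continuity will follow from uniqueness.

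Take two distinct slow solutions, and set $\xi:=\ln(Z_2/Z_1)$ and $w:=y_2-y_1$. Then
$$
\xi'=\frac\sigma{ey_1y_2}w,\qquad w'=A_1\xi+A_2w,
$$
$$
A_1:=\frac{\sigma^2}h\,\frac{Z_2^2-Z_1^2}\xi\Big(1-\frac1{y_2}\Big)>0,\qquad A_2:=\frac{\sigma^2Z_1^2}{hy_1y_2}-\frac{h'}h.
$$
As $s\to+\infty$ we have $hA_1\to0$ and $hA_2\to\sigma^2p_1^2$, so $A_2>A_1$ for large $s$. If $\xi w\geq0$ at some point, then $\xi w>0$ afterwards, and $|w|$ eventually increases. This is impossible since $w\to0$. Up to exchanging the indices, we thus have $\xi>0>w$ everywhere, and $\xi$ is decreasing.

If $\xi+w\leq0$ at some large $s$, this inequality persists and $w$ decreases, which is again impossible. Hence $|w|<\xi$ and $\xi'\geq-\sigma\xi/e$ for large $s$. Therefore $\xi(+\infty)>0$, that is $p_2>p_1$. This proves uniqueness and the ordering.
\end{proof}

From now on $\varphi_p$ and $W_p$ denote the corresponding functions. They are extended by $+\infty$ on the left and, if $Z$ is bounded, by $0$ on the right. In the latter case $W_p$ is a subsolution across its free boundary. We have
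\begin{equation}\label{ell}
(\ln(sZ^a))'=\frac1s-\frac k{ey}>0.
\end{equation}
Thus $\ell(p):=\lim_{s\to0}sZ^a\geq0$ exists. Since $W_p=x^{-a}z^a\varphi_p(z)$ with $z=x/t^\sigma$, the function $W_p$ is nondecreasing in $t$ and has initial trace $\ell(p)x^{-a}$ on $x>0$.

\begin{lem}[Behavior at infinity]\label{lem:infty}
There is $z_*>0$ such that $Z$ is bounded if and only if $p<z_*$. For $p=z_*$ we have $z^2\varphi^{1-m}(z)\to\kappa$ as $z\to+\infty$. The map $\ell$ is an increasing homeomorphism from $[z_*,+\infty)$ onto $[0,+\infty)$.
\end{lem}

\begin{proof}
{\it Step 1: the threshold.} If $P(0)>0$, then $Z$ is bounded because $Z'=-ms^{m-1}/P$. Conversely, if $Z$ is bounded and $P(0)=0$, then $P=O(s)$, which contradicts $P>h/(\sigma Z)\geq s^m/B$. So $Z$ is bounded if and only if $P(0)>0$.

By \eqref{ell}, $0<P'\leq\sigma Z(1)s^{-1/a}$ on $(0,1)$, and this bound is integrable. Hence $P(0)$ is continuous in $p$. Since $Z(1)\leq Bp$ and $P(1)\geq h(1)/(\sigma Z(1))$, we get $P(0)>0$ for small $p$.

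Next, since $2\sigma/k>1-m$, there are $\ep,s_1\in(0,1)$ such that $Z^2s^{1-m}$ is nonincreasing in $s$ wherever $s\leq s_1$ and $y\leq1+\ep$. Consequently, as long as $y\leq1+\ep$ on $[s,+\infty)$, we have $Z^2s/h\geq p^2/B$, with $B$ independent of $s$ and $p$. For large $p$, \eqref{barrier} then shows that $y\leq1+\ep$ everywhere. So $Z^2s^{1-m}$ is bounded from below as $s\to0$, and $Z$ is unbounded. By Lemma \ref{lem:slow}, $Z$ is therefore bounded exactly for $p$ in an open interval $(0,z_*)$, with $0<z_*<+\infty$.

{\it Step 2: $\ell(z_*)=0$.} Take $t_1>0$ so small that $M:=W_{z_*}(t_1,1)<+\infty$. For $p<z_*$ we have $W_p\leq M$ on $[0,t_1]\times[1,+\infty)$, and $W_p(0,\cdot)=0$ there. By comparison,
$$
W_p\leq\big(b(t)(x-1)^{-2}\big)^{\frac1{1-m}},\qquad\text{ where }b'=\kappa+(1-m)rM^{\beta-1}b,\quad b(0)=1.
$$
Letting $p\to z_*$ gives $\varphi_{z_*}=O(z^{-2/(1-m)})$, hence $\ell(z_*)=0$.

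{\it Step 3: conclusion.} If $p\geq z_*$ and $\ell(p)=0$, Lemma \ref{lem:tail} $(i)$ applies to $W_p$ with $b_0=0$, and gives $Z^2s^{1-m}\to\kappa$ as $s\to0$. Since $Z_2/Z_1>p_2/p_1$, this holds for at most one $p$. Hence $\ell>0$ on $(z_*,+\infty)$. Moreover $\ell(p_2)\geq(p_2/p_1)^a\ell(p_1)$, so $\ell$ is increasing and unbounded. Last,
$$
\ln\ell(p)=a\ln Z(1)-\int_0^1\Big(\frac1s-\frac k{ey}\Big)ds,
$$
and the integrand is positive, continuous and decreasing in $p$. Continuity follows from dominated convergence on $(z_*,+\infty)$, and from monotone convergence at $z_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:self}]
The profiles of the statement are exactly the slow solutions with $Z$ unbounded. So $\ell\mapsto z_\ell$ is the inverse of the map of Lemma \ref{lem:infty}. The scaling $\varphi\mapsto\mu\varphi(\mu^{(1-m)/2}\,\cdot)$ gives
$$
z_\ell(r)=r^{\frac{1-m}{2(\beta-1)}}z_{\ell'}(1),\qquad\ell'=r^{\frac1{\beta-m}}\ell,
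$$
whence the continuity in $(\ell,r)$.
\end{proof}

We measure the effect of diffusion on a positive function $W$ by
$$
\D[W]:=|\partial_{xx}(W^m)|+W^{m-2}(\partial_xW)^2.
$$

\begin{lem}[Estimates]\label{lem:est}
Let $W=W_p$.
\begin{itemize}
\item[$(i)$] $\D[W]/W^\beta\to0$ as $t^kW\to+\infty$.
\item[$(ii)$] If $p\geq z_*$, then $\D[W]\leq B\,\partial_tW$ wherever $W$ is finite.
\item[$(iii)$] For fixed $\eta>0$, $W(\cdot,x)$ reaches $\eta$ at time $(x/p)^{1/\sigma}-\frac{\eta^{1-\beta}}{r(\beta-1)}+o(1)$ as $x\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
With $s=t^kW$ we have $t^{k\beta}W^\beta=s^\beta$ and
$$
t^{k\beta}\partial_tW=(y-1)e+rs^\beta,\qquad t^{k\beta}\D[W]=(y-1)e+s^{m-2}\Big(\frac{ey}{\sigma Z}\Big)^2.
$$
Since $y\to1$ and $m+2\beta-2<\beta$, $(i)$ follows.

For $(ii)$ it remains to consider $s\to0$. As $\varphi^m$ is convex and equivalent to a power of $z$, this equivalence can be differentiated. It gives $y\to\frac{\beta-m}{1-m}>1$ if $p=z_*$, and $y\to1$ if $p>z_*$. The last term above is therefore $O(s^m/Z^2)$. This is $O(s)=O((y-1)e)$ in the first case, and $O(s^\beta)$ in the second one.

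Finally, \eqref{system} gives $\frac1\sigma\ln(Z(s)/p)\sim\frac{s^{1-\beta}}{r(\beta-1)}$ as $s\to+\infty$. Inserting this into $x=t^\sigma Z(\eta t^k)$ proves $(iii)$.
\end{proof}

\section{Position of the accelerating level sets}\label{s:position}

\subsection{From approximate fronts to barriers}

Let $F$ be continuous and positive on $(0,\frac12]$. An {\it approximate front with rate $F$} is a continuous function $W:[t_0,+\infty)\times\R\to[0,\frac12]$ with the following properties. Each $W(t,\cdot)$ is nonincreasing, equals $\frac12$ near $-\infty$, and tends to $0$ at $+\infty$. Where $0<W<\frac12$, it is $C^1$ in $t$ and $C^2$ in $x$, with $\partial_xW<0$. Last, for every $\eta>0$,
\begin{equation}\label{approx}
|\partial_tW-F(W)|+\D[W]\to0\ \text{ as }t\to+\infty,\text{ uniformly on }\{\eta\leq W<\tfrac12\}.
\end{equation}

\noindent{\bf Self-similar fronts.} By Lemma \ref{lem:est} $(i)$, $\min(\frac12,W_p)$ is an approximate front with rate $rs^\beta$.

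\medskip
\noindent{\bf Kinetic fronts.} Let $F$ be $C^1$ on $(0,\frac12]$, with $F(s)/s^\beta$ bounded above and away from zero, and $F'(s)=O(s^{\beta-1})$. Let $\alpha(\beta-1)<1$ and $W_0(x):=Ax^{-\alpha}$. Let $W$ solve $\partial_tW=F(W)$, starting from $\min(\frac12,W_0)$ (from $\frac12$ if $x\leq0$) and stopped at $\frac12$. Where $W<\frac12$ we have
$$
\partial_xW=F(W)\phi,\qquad\partial_{xx}W=F(W)(F'(W)\phi^2+\phi'),\qquad\phi:=W_0'/F(W_0).
$$
Since $|\phi|+x|\phi'|\leq BW_0^{1-\beta}/x$ and $W\geq W_0$, we obtain
\begin{equation}\label{kinetic}
\D[W]\leq B\,W^{m+2\beta-2}x^{2\alpha(\beta-1)-2}\leq B\,x^{-\nu}W^\beta.
\end{equation}
On $\{W<\frac12\}$, $x\to+\infty$ as $t\to+\infty$. So the first inequality shows that $W$ is an approximate front with rate $F$.

\medskip
The next lemma explains why the values of $f$ away from zero do not matter.

\begin{lem}[Barriers]\label{lem:barrier}
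Let $W$ be an approximate front with rate $F$, let $0<2\eta<\min(\frac12,\liminf_{-\infty}u_0)$, and fix a sign $\pm$. Let $G\in C^1([0,\eta])\cap C^2((0,\eta])$ satisfy $G(0)=0$, $G'>0$ and $G(\eta)<2\eta$. Assume that
$$
\pm\big(F(\eta)G'(\eta)-f(G(\eta))\big)>0,\qquad\pm\LL G(W)\geq0\ \text{ in }\{W<\eta\}\text{ for large }t.
$$
Then $G$ has a nondecreasing extension to $[0,\frac12]$ with the following property. Let $t_1$ be large enough and $t_2\geq0$, and suppose that $\pm(G(W(t_1,x))-u(t_2,x))\geq0$ for large $x$. For the sign $-$, suppose also that $u(t_2,\cdot)>0$ or that $W(t_1,\cdot)$ vanishes for large $x$. Then there is $X\geq0$ such that
$$
\pm\big(G(W(t_1+t,x\mp X))-u(t_2+t,x)\big)\geq0\quad\text{ for all }t\geq0,\ x\in\R.
$$
\end{lem}

\begin{proof}
For the sign $-$, let $G'$ decrease linearly to $0$ on a very short interval to the right of $\eta$, and then stay equal to $0$. Then $G\leq2\eta$, and $FG'<f(G)$ on $[\eta,\frac12]$. For the sign $+$, let $G'$ increase linearly, on a very short interval, to a large constant which it then keeps. Then $G$ reaches $1$ at some $w_1<\frac12$, and $FG'>f(G)$ on $[\eta,w_1]$. We set $G=1$ beyond $w_1$.

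Where $\eta<W<\frac12$ and $G(W)<1$, \eqref{approx} gives $\LL G(W)=F(W)G'(W)-f(G(W))+o(1)$. Hence $G(W)$ is a supersolution (sign $+$) or a subsolution (sign $-$) for large $t$.

It remains to order the data. For the sign $+$, $G(W(t_1,\cdot))$ is nonincreasing and equals $1$ near $-\infty$, so a translate to the right lies above $u(t_2,\cdot)$. For the sign $-$, it is nonincreasing, at most $2\eta$, and tends to $0$, so a translate to the left lies below $u(t_2,\cdot)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:position} $(ii)$ and $(iii)$}

We apply Lemma \ref{lem:barrier} with $G(w)=w$, $t_2=0$ and $F(s)=\rho s^\beta$. We take $\rho>r$ for the upper bound and $\rho<r$ for the lower bound. Fix $\eta<\lambda$ so small that $\pm(\rho s^\beta-f(s))\geq\frac12|\rho-r|s^\beta$ on $(0,\eta]$.

In case $(ii)$, let $W$ be the kinetic front, with $A>C$ for the upper bound and $A<C$ for the lower bound. By \eqref{kinetic} and $\nu>0$, we have $\pm\LL W\geq0$ in $\{W<\eta\}$ for large $t$. Also $W(t_1,x)\sim Ax^{-\alpha}$ as $x\to+\infty$, so the lemma applies. The $\eta$-level set of $W$ is equivalent to $(\rho(\beta-1)A^{\beta-1}t)^{1/(\alpha(\beta-1))}$.

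In case $(iii)$, let $W$ be the self-similar front built with $\rho$ in place of $r$, so that $\pm\LL W\geq0$ in $\{W<\eta\}$. For the upper bound take $p>z_\ell(\rho)$, so that $W(t_1,x)\sim\ell(p)x^{-a}$ with $\ell(p)>\ell$. For the lower bound take $p<z_\ell(\rho)$. Then either $W(t_1,\cdot)$ vanishes for large $x$ (if $\ell=0$), or $\ell(p)<\ell$ and $u_0>0$ (if $\ell>0$). Again the lemma applies, and the $\eta$-level set of $W$ is equivalent to $pt^\sigma$.

In both cases, up to fixed shifts in $t$ and $x$, we have $u\leq\eta<\lambda$ to the right of the $\eta$-level set of the upper front. Likewise $u\geq\eta$ to the left of the $\eta$-level set of the lower front, and \eqref{lift} turns this into $u>\lambda$ after a fixed delay. We conclude by letting $\rho\to r$, and $A\to C$ or $p\to z_\ell$.\qed

\section{Arrival times up to $o(1)$}\label{s:arrival}

\subsection{A general criterion}

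\begin{prop}\label{prop:criterion}
Let the assumptions of Theorem \ref{th:shape} hold, and let $\delta>\beta-1$. Assume either that $F(s)=rs^\beta$ and $f=F+O(s^{\beta+\delta})$, or that $F=f$ and $f'(s)\sim r\beta s^{\beta-1}$. Let $W>0$ be an approximate front with rate $F$, with $\partial_tW>0$ where $W<\frac12$. Set $E:=\partial_tW-\partial_{xx}(W^m)-F(W)$, and assume the following.
\begin{itemize}
\item[{\rm(A)}] For each $\ep>0$ there is a continuous, nonincreasing, integrable $\omega\geq0$ such that, for large $t$,
$$
|E|+W^\delta\D[W]\leq\ep W^{\beta+\delta}+\omega(t)\partial_tW\quad\text{ on }\{W<\tfrac12\}.
$$
\item[{\rm(B)}] For each $\ep>0$ and each large enough $t$, we have $W(t-\ep,x)\leq u(t,x)\leq W(t+\ep,x)$ for large $x$.
\item[{\rm(C)}] For small $\eta>0$, $W(\cdot,x)$ reaches $\eta$ at a time $T_\eta(x)=S(x)+H(\eta)+\ep_\eta+o(1)$ as $x\to+\infty$. Here $S'(x)\to0$, and $\ep_\eta\to0$ as $\eta\to0$.
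\end{itemize}
Then $T(x)=S(x)+o(1)$ as $x\to+\infty$.
\end{prop}

\begin{proof}
Let $G_\pm(w):=w\pm Mw^{1+\delta}$. Under either assumption on $F$,
$$
\pm\big(FG_\pm'-f(G_\pm)\big)=\big(Mr(1+\delta-\beta)+O(1)\big)w^{\beta+\delta}\quad\text{ as }w\to0,
$$
where the bound on the $O(1)$ term does not depend on $M$. We fix $M$ so that this is at least $w^{\beta+\delta}$ on $(0,\eta]$, for all small $\eta$. We may also assume that $\frac12\leq G_\pm'\leq\frac32$ there.

Let $0<\ep<\frac12$, and let $\tau(t)\in[\ep,2\ep]$ be a nondecreasing function to be chosen. Set $W^\pm(t,x):=W(t\pm\tau(t),x)$. We have $\partial_{xx}(G_\pm(W)^m)=\partial_{xx}(W^m)+O(W^\delta\D[W])$. Evaluating $W$ at $(t\pm\tau(t),x)$, we thus find, on $\{W^\pm<\eta\}$,
\begin{align*}
\pm\LL G_\pm(W^\pm)&=\tau'G_\pm'(W)\partial_tW\pm\big(FG_\pm'-f(G_\pm)\big)(W)+O\big(|E|+W^\delta\D[W]\big)\\
&\geq\tfrac12\tau'\partial_tW+W^{\beta+\delta}-B\big(|E|+W^\delta\D[W]\big).
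\end{align*}
Take the function $\omega$ given by (A) for the constant $1/B$, and set
$$
\tau(t):=2\ep-2B\int_t^{+\infty}\omega(t'-1)dt'.
$$
For large $t$, we then have $\tau\in[\ep,2\ep]$ and $\pm\LL G_\pm(W^\pm)\geq0$. Since $\tau'\to0$, $W^\pm$ are approximate fronts with rate $F$. By (B), Lemma \ref{lem:barrier} applies with $t_1=t_2$ large. It gives $X\geq0$ such that, for large $t$ and all $x$,
$$
G_-(W(t-2\ep,x+X))\leq u(t,x)\leq G_+(W(t+2\ep,x-X)).
$$
Hence, for large $x$,
$$
u(T_\eta(x-X)-2\ep,x)\leq G_+(\eta),\qquad u(T_\eta(x+X)+2\ep,x)\geq G_-(\eta).
$$
By Theorem \ref{th:shape}, as $x\to+\infty$,
$$
T_\eta(x-X)-2\ep-H(G_+(\eta))-o(1)\leq T(x)\leq T_\eta(x+X)+2\ep-H(G_-(\eta))+o(1).
$$
Now $H(G_\pm(\eta))-H(\eta)=O(\eta^{1+\delta-\beta})$. By (C),
$$
\limsup_{x\to+\infty}|T(x)-S(x)|\leq2\ep+|\ep_\eta|+O(\eta^{1+\delta-\beta}),
$$
and we let $\ep,\eta\to0$.
\end{proof}

The assumptions of Theorem \ref{th:shape} hold in each of the three applications below.

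\subsection{The Fisher-KPP case}

\begin{proof}[Proof of Theorem \ref{th:kpp} and of Theorem \ref{th:position} $(i)$]
Take $F=f$, $\delta=1$, and the kinetic front $W$ starting from $Ax^{-\alpha}$. Then (C) holds with $S(x)=-H(Ax^{-\alpha})$ and $\ep_\eta=0$.

Let $r':=\inf_{(0,1/2]}f(s)/s>0$. On $\{W<\frac12\}$ we have $W\geq Ae^{r't}x^{-\alpha}$, and \eqref{kinetic} gives $\D[W]\leq BW^{m-1}x^{-2}\partial_tW$. If $m<1$, then $\alpha(1-m)\leq2$, so $W^{m-1}x^{-2}\leq Be^{-(1-m)r't}$. If $m\geq1$, then $W^{m-1}x^{-2}\leq x^{-2}\leq Be^{-2r't/\alpha}$. Since $|E|\leq\D[W]$, (A) holds.

Last, $W(t,x)\sim Ae^{rt}x^{-\alpha}$ as $x\to+\infty$. Under (H), (B) follows from Lemma \ref{lem:tail} $(ii)$. Under (L), Lemma \ref{lem:tail} $(i)$ gives $u(t,x)\sim b(t)^{1/(1-m)}x^{-\alpha}$ for $t>0$, with
$$
b(t)=A^{1-m}e^{(1-m)rt}-\frac\kappa{(1-m)r}.
$$
So (B) holds for large $t$. This proves Theorem \ref{th:kpp}.

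By Theorem \ref{th:shape}, any $x\in E_\lambda(t)$ now satisfies $Ax^{-\alpha}=\Theta(H(\lambda)-t+o(1))$ as $t\to+\infty$. Since $\Theta'/\Theta$ is bounded, Theorem \ref{th:position} $(i)$ follows.
\end{proof}

\subsection{Allee effect and light tails}

\begin{proof}[Proof of Theorem \ref{th:light}]
Take $F(s)=rs^\beta$ and $W(t,x):=\min(\frac12,W_p(t+t_0,x))$. Here $(p,t_0)=(z_*,C^{1-m}/\kappa)$ in case $(i)$, and $(p,t_0)=(z_\ell,0)$ in case $(ii)$. Then $E=0$.

By Lemma \ref{lem:est} $(i)$, given $\ep>0$ there is $N$ such that $\D[W]\leq\ep W^\beta$ where $t^kW\geq N$. Elsewhere, Lemma \ref{lem:est} $(ii)$ gives $W^\delta\D[W]\leq BN^\delta t^{-k\delta}\partial_tW$. As $k\delta>1$, (A) holds.

In case $(i)$, Lemma \ref{lem:tail} $(i)$ and Lemma \ref{lem:infty} show that both $x^2u^{1-m}$ and $x^2W^{1-m}$ tend to $C^{1-m}+\kappa t$ as $x\to+\infty$. In case $(ii)$, Lemma \ref{lem:tail} $(iii)$ shows that both $u$ and $W$ are of the form $\ell x^{-a}+(Jt+o(1))x^{-a\beta}$, with the same $J>0$. This gives (B).

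Finally, $H(\eta)+\frac{\eta^{1-\beta}}{r(\beta-1)}\to\tau_f$ as $\eta\to0$. So Lemma \ref{lem:est} $(iii)$ gives (C) with $S(x)=(x/p)^{1/\sigma}-\tau_f-t_0$.
\end{proof}

\subsection{Allee effect and heavy tails}

\begin{proof}[Proof of Theorem \ref{th:heavy}]
The bound on $f''$ allows us to differentiate the equivalence $f\sim rs^\beta$, so $f'\sim r\beta s^{\beta-1}$. Set $q:=\alpha(\beta-1)<1$ and $W_0:=Cx^{-\alpha}$. We work on $\{x\geq x_0,\ W_0(x)\leq s\leq\frac12\}$, and enlarge $x_0$ finitely many times.

\medskip
\noindent{\bf The iteration.} Let $\Sc_j$ be the space of smooth functions $Y(s,x)$ such that
$$
(s\partial_s)^{i}(x\partial_x)^{i'}Y=O(x^{-j\nu})\quad\text{ for all }i,i'\geq0.
$$
Then $\Sc_i\Sc_j\subset\Sc_{i+j}$, and $1/Y\in1+\Sc_1$ whenever $Y\in1+\Sc_1$. The functions $f/s^\beta$, $s^\beta/f$ and $x^{-q}s^{1-\beta}$ belong to $\Sc_0$. By the definition of $\nu$,
$$
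\theta(s,x):=s^{\gamma-1}x^{2q-2}\in\Sc_1.
$$
Write $\TT[Y]:=\int_{W_0}^sY/f$. The identities
$$
s\partial_s\TT[Y]=\frac{sY}f,\qquad x\partial_x\TT[Y]=\TT[x\partial_xY]+\alpha\frac{sY}f\Big|_{s=W_0(x)}
$$
show that $\TT$ maps $\Sc_j$ into $x^q\Sc_j$.

For $Y\in1+\Sc_1$, let $P:=g\,\partial_x\TT/Y\in s^\gamma x^{q-1}\Sc_0$ and $\Phi(Y):=1+\partial_s\TT\,\partial_xP-\partial_x\TT\,\partial_sP$. The two products lie in $s^{m-1}x^{q-2}\Sc_0\subset\theta\Sc_0$ and in $\theta\Sc_0$, respectively. Hence $\Phi(Y)\in1+\theta\Sc_0$. They are multilinear in $Y$, $1/Y$ and $\TT[Y]$. So $\Phi(Y)-\Phi(\tilde Y)\in\theta\Sc_j$ whenever $Y,\tilde Y\in1+\Sc_1$ and $Y-\tilde Y\in\Sc_j$. By induction, \eqref{iteration} is well defined and
\begin{equation}\label{gain}
Y_{n+1}-Y_n\in\theta\Sc_n\subset\Sc_{n+1}.
\end{equation}

\medskip
\noindent{\bf The approximate front.} Fix $n$ and $\delta>\beta-1$ with $(n+1)\nu>\alpha\delta$. Since $Y_n\in1+\Sc_1$, we have $\partial_s\TT_n>0$ and $\partial_x\TT_n\sim\frac\alpha rC^{1-\beta}x^{q-1}>0$. For large $t$, define $W$ by $\TT_n(W(t,x),x)=t$ when $x\geq x_0$ and $t<\TT_n(\frac12,x)$, and by $W=\frac12$ elsewhere. Evaluating at $s=W$, implicit differentiation gives
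$$
\partial_tW=\frac f{Y_n},\qquad\partial_x(W^m)=-P_n,\qquad\partial_{xx}(W^m)=\frac f{Y_n}(1-Y_{n+1}).
$$
With $F=f$, it follows that $\D[W]\leq Bx^{-\nu}W^\beta$. By \eqref{gain} and $W\geq W_0$,
$$
|E|=\frac f{Y_n}|Y_{n+1}-Y_n|\leq Bx^{-(n+1)\nu}W^\beta\leq Bx^{\alpha\delta-(n+1)\nu}W^{\beta+\delta}.
$$
Thus $W$ is an approximate front with rate $f$, and (A) holds with $\omega=0$.

For fixed $t$ we have $W=Cx^{-\alpha}+(rC^\beta t+o(1))x^{-\alpha\beta}$, so (B) follows from Lemma \ref{lem:tail} $(iii)$. Condition (C) holds with $S(x)=\TT_n(\frac12,x)$ and $\ep_\eta=0$. Proposition \ref{prop:criterion} gives $T(x)=\TT_n(\frac12,x)+o(1)$.

\medskip
\noindent{\bf The first correction.} We have $\TT_0(\frac12,x)=-H(W_0)$. By \eqref{gain},
$$
(\TT_{j+1}-\TT_j)(\tfrac12,x)=O\Big(x^{2q-2-j\nu}\int_{W_0}^{1/2}s^{m-2}ds\Big).
$$
If $m\geq1$ this tends to $0$. If $m<1$ it is $O(x^{\alpha(2\beta-1-m)-2-j\nu})$, so the term $j=0$ is the leading one. To compute it, note that $\partial_x\TT_0=\phi(x):=\frac{\alpha W_0}{xf(W_0)}$ and $Y_1-1=\frac gf\phi'-g'\phi^2$. As $x\to+\infty$,
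$$
\phi\sim\frac{\alpha W_0^{1-\beta}}{rx},\qquad\phi'\sim(q-1)\frac\phi x,\qquad\int_{W_0}^{1/2}\frac g{f^2}\sim\frac{mW_0^{m-\beta}}{r(\beta-m)},\qquad\int_{W_0}^{1/2}\frac{g'}f\sim\frac{m\gamma W_0^{m-1}}{1-m}.
$$
Therefore
$$
(\TT_1-\TT_0)(\tfrac12,x)\sim-\frac{m\alpha}{r^2}\Big(\frac{1-q}{\beta-m}+\frac{\alpha\gamma}{1-m}\Big)\frac{W_0^{1+m-2\beta}}{x^2},
$$
which completes the proof.
\end{proof}

\end{document}
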